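\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rz}{\bar{\mathbb{R}}_0}
\newcommand{\M}{\mathscr{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\hl}{\xrightarrow{\mathrm{HL}}}

\begin{document}

\title[Heavy-tailed branching random walk on a fixed tree]{Heavy-Tailed Branching Random Walk on a Fixed Tree:\\ A Short Proof of Point Process Convergence}
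\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Hazra and Roy found the limit of the extremal point process of a branching random walk whose sibling displacements are jointly regularly varying. We give a short proof of their theorem in which the genealogical tree is held fixed. An inequality for real numbers replaces positions by single displacements. The Laplace functional then becomes an exact product, and its limit is read off from binomial counts. Neither the tree nor the offspring law is truncated. The argument also gives convergence for almost every tree and an explicit decoration for the limit, and after a change of norming it works without the Kesten--Stigum condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A branching random walk starts from one particle at the origin of the real line. In each generation, every particle is replaced by a random number of children, each located at a random displacement from its parent. Distinct parents behave independently and according to the same law. We consider the supercritical case, with displacements that are independent of the genealogy and have regularly varying tails. The displacements of siblings may be dependent.

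For light-tailed displacements, Brunet and Derrida \cite{BD} predicted that the extreme particles form a decorated Poisson process in the limit, and Madaule \cite{Mad} proved this, with a random shift. For independent regularly varying displacements, Durrett \cite{Dur} found the limit law of the maximum, and Bhattacharya, Hazra and Roy \cite{BHR1} found the limit of the whole point process. In \cite{BHR2} the same authors allowed dependence between siblings. Later work treats several types of particle \cite{BMPR}, random environments \cite{BP}, branching L\'evy processes \cite{RSZ} and other classes of heavy tails \cite{DG,BDGP}.

Our aim is a simpler proof of the main theorem of \cite{BHR2} (Theorem~2.6 there), under the same hypotheses. The convergence follows from three short lemmas, and no result from the papers just cited is used. For completeness we also prove the other theorem of \cite{BHR2}, on superpositions of regularly varying point processes, although our argument does not need it.

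Section~\ref{sec:prelim} sets up the notation, states the theorems and compares the proof with earlier ones. Section~\ref{sec:scd} describes the limiting processes, and Section~\ref{sec:limit} proves convergence for the branching random walk. Section~\ref{sec:conseq} contains two consequences. The notation is summarised in an appendix.

\section{Preliminaries and Main Results}\label{sec:prelim}

\subsection{Regular Variation}
Two spaces are used. The first is $\R^\N$ with the product topology. The second is the space $\M$ of Radon point measures on $\Rz=[-\infty,\infty]\setminus\{0\}$ with the vague topology. Its zero is the null measure $\emptyset$, and multiplication by $b>0$ is the map $\Sc_b\sum_j\delta_{x_j}=\sum_j\delta_{bx_j}$. We write $\M_0=\M\setminus\{\emptyset\}$ and $\nu(f)=\int f\,d\nu$. Atoms at $0$ are always discarded, and functions on $\Rz$ are extended by $f(0)=0$.

On either space, consider measures on the complement of zero that are finite outside each neighbourhood of zero. Following Hult and Lindskog \cite{HL}, we write $\lambda_n\hl\lambda$ if $\int F\,d\lambda_n\to\int F\,d\lambda$ for every bounded continuous $F\ge0$ that vanishes near zero. A random element $Y$ is \emph{regularly varying} with index $\alpha>0$ and limit measure $\lambda\ne0$ if
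\[
n\,\PP(b_n^{-1}Y\in\cdot)\hl\lambda
\]
for an increasing sequence $b_n>0$ such that $b_{[an]}/b_n\to a^{1/\alpha}$ for all $a>0$. Taking $a=2$ and using monotonicity, we see that $\log b_n/\log n\to1/\alpha$. On $\R^\N$ the limit measure is homogeneous \cite[Theorem~3.1]{LRR}:
\begin{equation}\label{eq:hom}
\lambda(bA)=b^{-\alpha}\lambda(A),\qquad b>0.
\end{equation}

\subsection{Strictly Stable Point Processes}
By a point process we mean a random element of $\M$ with no atoms at $\pm\infty$. A point process $\Q$ is \emph{strictly $\alpha$-stable} \cite{DMZ} if $\Sc_a\Q_1+\Sc_b\Q_2\eqd\Sc_{(a^\alpha+b^\alpha)^{1/\alpha}}\Q$ for all $a,b>0$, where $\Q_1,\Q_2$ are independent copies of $\Q$.

\begin{thm}[{\cite[Theorem 2.3]{BHR2}}]\label{thm:one}
Let $\LL_1,\LL_2,\dots$ be independent copies of a point process $\LL$ that is regularly varying in $\M$, with index $\alpha$, norming $b_n$ and limit measure $m^*$. Then $\Sc_{1/b_n}\sum_{j\le n}\LL_j$ converges weakly to a strictly $\alpha$-stable point process $\Q$, and for all measurable $f\ge0$,
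\[
\EE e^{-\Q(f)}=\exp\Big\{-\int_{\M_0}(1-e^{-\nu(f)})\,m^*(d\nu)\Big\}.
\]
\end{thm}

Let $m_\alpha$ be the measure on $(0,\infty)$ with $m_\alpha(r,\infty)=r^{-\alpha}$. A point process is a \emph{randomly scaled scale-decorated Poisson point process}, written $\mathrm{SScDPPP}(m_\alpha,\D,U)$, if it has the law of $\Sc_U\sum_l\Sc_{r_l}\D_l$. Here $\sum_l\delta_{r_l}$ is a Poisson random measure with intensity $m_\alpha$, the $\D_l$ are copies of a point process $\D$, the random variable $U$ is positive, and all of these are independent.

\subsection{Branching Random Walks}
Each particle carries an independent copy of a pair $(Z_1,\mathbf X)$, where $\mathbf X=(X_1,X_2,\dots)$ is independent of $Z_1$. The particle has $Z_1$ children, and the $k$th child is displaced by $X_k$. Let $\T$ be the resulting ordered Galton--Watson tree, and $Z_n$ the size of its $n$th generation. The displacement sequences are independent of $\T$. For a vertex $u$, let $|u|$ be its generation and $I_u$ the set of edges between $u$ and the root. Its position is $S_u=\sum_{\mathbf e\in I_u}X_{\mathbf e}$, where $X_{\mathbf e}$ is the displacement along $\mathbf e$.

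\begin{ass}\label{ass}
\leavevmode
\begin{enumerate}
\item The $X_k$ are identically distributed, with regularly varying tails of index $\alpha>0$. The sequence $\mathbf X$ is regularly varying in $\R^\N$, with index $\alpha$, norming $b_n$ and limit measure $\lambda$.
\item The mean $\mu=\EE Z_1$ lies in $(1,\infty)$, and $\EE(Z_1\log^+Z_1)<\infty$.
\end{enumerate}
\end{ass}

The martingale $\mu^{-n}Z_n$ converges almost surely to a finite limit $W$. By the Kesten--Stigum theorem \cite[Section~I.10]{AN}, $W>0$ almost surely on the event that $\T$ is infinite. We write $\PP^*$ and $\EE^*$ for conditioning on this event. Put $c_n=b_{[\mu^n]}$. The displacements then satisfy
\begin{equation}\label{eq:facts}
\mu^n\,\PP(c_n^{-1}\mathbf X\in\cdot)\hl\lambda,\qquad
c_n^{1/n}\to\mu^{1/\alpha},\qquad
\EE|X_1|^\beta<\infty\quad(0<\beta<\alpha).
\end{equation}
The object of study is
\[
N_n=\sum_{|u|=n}\delta_{S_u/c_n}.
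\]

To describe its limit, call $\tau=(i,v,\mathbf t)$ a \emph{type} if $i\ge0$ and $v\ge1$ are integers and $\mathbf t=(t_1,\dots,t_v)\in\N_0^v$. There are countably many types. Give them the weights
\begin{equation}\label{eq:pi}
\pi(\tau)=\mu^{-i-1}\,\PP(Z_1=v)\prod_{k=1}^v\PP(Z_i=t_k),
\qquad\text{so that}\qquad
\sum_\tau v\,\pi(\tau)=\frac{\mu}{\mu-1}.
\end{equation}
Let $(V,\mathbf T)$ have the law
\begin{equation}\label{eq:VT}
\PP(V=v,\mathbf T=\mathbf t)=\frac{\mu}{s}\sum_{i=0}^\infty\pi(i,v,\mathbf t),
\qquad v\ge1,\quad \mathbf t\in\N_0^v\setminus\{\mathbf 0\},
\end{equation}
where $s=\sum_{v\ge1}\PP(Z_1=v)\sum_{i\ge0}\mu^{-i}(1-\PP(Z_i=0)^v)$ is the normalising constant. This is the pair $(V,\mathbf T)$ of \cite{BHR2}, where the law is given through the marginal of $V$ and the conditional law of $\mathbf T$. Take copies $(V_l,\mathbf T_l)$ of this pair and a Poisson random measure $\sum_l\delta_{\boldsymbol\xi_l}$ with intensity $\lambda$, all independent of one another and of $\T$. Set
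\[
N_*=\sum_{l\ge1}\sum_{k=1}^{V_l}T_{lk}\,\delta_{(sW/\mu)^{1/\alpha}\xi_{lk}} .
\]
Finally, define a measure $\Gamma$ on $\M_0$, and the radius $R$ of a point measure, by
\[
\Gamma(A)=\sum_\tau\pi(\tau)\,\lambda\Big(\mathbf x:\sum_{k=1}^vt_k\delta_{x_k}\in A\Big),
\qquad R(\nu)=\sup\{|x|:\nu(\{x\})>0\}.
\]
Put $\theta=\Gamma(R>1)$, which is positive and finite by Lemma~\ref{lem:limit} below. Let $\D$ have the law of $\Sc_{1/R(\nu)}\nu$ when $\nu$ is sampled from $\theta^{-1}\Gamma(\,\cdot\cap\{R>1\})$.

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{ass} hold.
\begin{enumerate}
\item[(a)] Under $\PP^*$, $N_n$ converges weakly to $N_*$ in $\M$. In fact, for almost every tree, the conditional law of $N_n$ given $\T$ converges weakly to that of $N_*$ given $\T$.
\item[(b)] Under $\PP^*$, $N_*$ is an $\mathrm{SScDPPP}\big(m_\alpha,\D,(\theta W)^{1/\alpha}\big)$.
\end{enumerate}
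\end{thm}

Theorem~2.6 of \cite{BHR2} consists of the first sentence of (a) and the existence of some SScDPPP representation.

\subsection{Discussions}
The proof in \cite{BHR2}, which builds on \cite{BHR1}, first replaces $N_n$ by a point process $\tilde N_n$ of single displacements. It then discards all but the last $K$ generations, prunes each family to at most $B$ children, and completes the remaining trees to $B$-ary ones. The point process of such a tree is shown to be regularly varying in $\M$, and $n$, $B$ and $K$ are sent to infinity in turn. The SScDPPP property comes from an analogue of a theorem of Subag and Zeitouni \cite{SZ}, and the decoration is computed only for independent displacements and for bounded offspring numbers.

The argument closest to ours is that of Ren, Song and Zhang \cite{RSZ} for branching L\'evy processes. They avoid pruning by factorising a Laplace functional conditionally on the genealogy of a subtree. They still cut the tree and take two successive limits, and their comparison with $\tilde N_n$ uses exceptional events and the tightness of $\tilde N_n$. The stopping line method of \cite{BDGP} is another route, developed for independent displacements.

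We keep the process $\tilde N_n$ of \cite{BHR1,BHR2}, which expresses the one large jump principle of \cite{Dur}, and we use conditional factorisation as in \cite{RSZ}. Two things change. First, the comparison of $N_n$ with $\tilde N_n$ is a first moment bound that comes from a single deterministic inequality. Second, we factorise over the whole tree and group equal factors by type. The tree then enters only through the number of vertices of each type, and nothing has to be cut.

The other ingredients are classical. Lemma~\ref{lem:count} is an elementary case of the law of large numbers for counts of fringe subtrees \cite{Ner,Ald}. Maxima of heavy-tailed walks on a fixed tree were studied by Maillard \cite{Mai2}. Part (b) uses the polar decomposition behind the series representations in \cite{DMZ,Mai1}.

\section{Scale-decorated Poisson Point Processes}\label{sec:scd}

We use the Laplace functional formula and the mapping and marking theorems for Poisson random measures \cite[Propositions~3.6--3.8]{Res}. We also use that weak convergence in $\M$ is equivalent to convergence of the Laplace functionals at every $f\in C_c^+(\Rz)$, the class of nonnegative continuous functions with compact support \cite[Proposition~3.19]{Res}.

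Let $G$ be a measure on $\M_0$ with $G(\nu:\nu(B)>0)<\infty$ for each compact $B\subset\Rz$. Write $\Q[G]$ for the sum of the points of a Poisson random measure on $\M_0$ with intensity $G$. Only finitely many of these points charge a given compact set, so $\Q[G]\in\M$ almost surely. For measurable $f\ge0$,
\begin{equation}\label{eq:poisson}
\EE e^{-\Q[G](f)}=\exp\Big\{-\int(1-e^{-\nu(f)})\,G(d\nu)\Big\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:one}}
Given a compact $B$, choose $g\in C_c^+(\Rz)$ with $g\ge1$ on $B$. Point measures are integer valued, so $\nu(B)=0$ on the neighbourhood $\{\nu:\nu(g)<1\}$ of $\emptyset$. Hence $\Q=\Q[m^*]$ is defined, and for $f\in C_c^+(\Rz)$ the bounded continuous function $F(\nu)=1-e^{-\nu(f)}$ vanishes near $\emptyset$. For $a>0$, the Laplace functional of $\Sc_{1/b_n}\sum_{j\le an}\LL_j$ at $f$ is therefore
\[
\big(1-\EE F(\Sc_{1/b_n}\LL)\big)^{[an]}\longrightarrow\exp\Big\{-a\int F\,dm^*\Big\}.
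\]
So these processes converge weakly to $\Q[am^*]$, and $a=1$ gives the asserted limit. Since $b_{[an]}/b_n\to a^{1/\alpha}$, they also converge to $\Sc_{a^{1/\alpha}}\Q$. Thus $\Sc_b\Q\eqd\Q[b^\alpha m^*]$ for all $b>0$. This gives strict stability, because intensities add under independent superposition. Finally, scaling fixes $\pm\infty$, so the finite number $m^*(\nu:\nu(\{\pm\infty\})>0)$ is unchanged when multiplied by $b^\alpha$. It is therefore zero, and $\Q$ has no atoms at $\pm\infty$. \qed

\subsection{The Process $N_*$: Proof of Theorem~\ref{thm:main}(b)}
For measurable $f\ge0$, put
\begin{equation}\label{eq:Lambda}
\phi(\tau)=\int\Big(1-e^{-\sum_{k\le v}t_kf(x_k)}\Big)\lambda(d\mathbf x),
\qquad
\Lambda(f)=\sum_\tau\pi(\tau)\phi(\tau)=\int(1-e^{-\nu(f)})\,\Gamma(d\nu).
\end{equation}

\begin{lemma}\label{lem:limit}
We have $0<\theta<\infty$ and $\Gamma(R>r)=\theta r^{-\alpha}$ for $r>0$. Given $\T$, the process $N_*$ has the law of $\Q[W\Gamma]$. In particular, it is a point process and $\EE(e^{-N_*(f)}\mid\T)=e^{-W\Lambda(f)}$.
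\end{lemma}

\begin{proof}
Since the $X_k$ have the same law, the marginals of $\lambda$ agree on $\R\setminus\{0\}$. So the finite number $\sigma=\lambda(|x_k|>1)$ does not depend on $k$. It is positive, since otherwise \eqref{eq:hom} would give $\lambda=0$. Hence $\theta\le\sigma\sum_\tau v\pi(\tau)<\infty$, and the types $(0,v,(1,\dots,1))$ show that $\theta>0$. By \eqref{eq:hom}, $\Gamma(\Sc_bA)=b^{-\alpha}\Gamma(A)$, which gives $\Gamma(R>r)=\theta r^{-\alpha}$.

If $W=0$, then $N_*=\emptyset$. Otherwise, given $\T$, the triples $(V_l,\mathbf T_l,(sW/\mu)^{1/\alpha}\boldsymbol\xi_l)$ form a Poisson random measure. By \eqref{eq:hom} and \eqref{eq:VT}, its intensity is $W\sum_i\pi(i,v,\mathbf t)\,\lambda(d\mathbf x)$ on $\{\mathbf t\ne\mathbf 0\}$. The image of this intensity under $(v,\mathbf t,\mathbf x)\mapsto\sum_kt_k\delta_{x_k}$, restricted to $\M_0$, is $W\Gamma$.
\end{proof}

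Now $0<R<\infty$ holds $\Gamma$-almost everywhere, and by homogeneity
\[
\Gamma\big(\nu:R(\nu)>r,\ \Sc_{1/R(\nu)}\nu\in A\big)=\theta r^{-\alpha}\,\PP(\D\in A).
\]
So $\Gamma$ is the image of $\theta m_\alpha\otimes\PP(\D\in\cdot)$ under $(r,\nu)\mapsto\Sc_r\nu$. For $w>0$, the pairs $((\theta w)^{1/\alpha}r_l,\D_l)$ form a Poisson random measure with intensity $w\theta m_\alpha\otimes\PP(\D\in\cdot)$. Hence $\Q[w\Gamma]\eqd\Sc_{(\theta w)^{1/\alpha}}\sum_l\Sc_{r_l}\D_l$. Since $W>0$ almost surely under $\PP^*$, part (b) follows from Lemma~\ref{lem:limit}. \qed

\section{Computation of the Weak Limit of $N_n$}\label{sec:limit}

\subsection{Counting the Types}
Say that a vertex $u$ has type $\tau=(i,v,\mathbf t)$ \emph{at time $n$} if $|u|=n-1-i$, the vertex $u$ has $v$ children, and its $k$th child has $t_k$ descendants in generation $n$ for each $k\le v$. Here a vertex counts as its own descendant. Every vertex with $|u|<n$ and at least one child has exactly one type at time $n$. Let $K_n(\tau)$ be the number of vertices of type $\tau$ at time $n$.

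\begin{lemma}\label{lem:count}
Almost surely, $\mu^{-n}Z_n\to W$ and
\begin{equation}\label{eq:count}
\mu^{-n}K_n(\tau)\to W\pi(\tau)\ \text{ for every }\tau,
\qquad
\mu^{-n}\sum_\tau vK_n(\tau)\to W\sum_\tau v\pi(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $n>i$. Given $Z_{n-1-i}$, the count $K_n(\tau)$ is binomial with parameters $Z_{n-1-i}$ and $p_\tau=\mu^{i+1}\pi(\tau)$. So $\Delta_n=K_n(\tau)-p_\tau Z_{n-1-i}$ satisfies $\EE\Delta_n^2\le\mu^n$. Thus $\sum_n\mu^{-2n}\Delta_n^2$ has finite mean, and $\mu^{-n}\Delta_n\to0$ almost surely. This gives the first limit in \eqref{eq:count}, simultaneously for the countably many types.

For the second, $\sum_\tau vK_n(\tau)=Z_1+\dots+Z_n$, since both sides count the vertices of generations $1,\dots,n$. After division by $\mu^n$ this tends to $W\mu/(\mu-1)$, which equals $W\sum_\tau v\pi(\tau)$ by \eqref{eq:pi}.
\end{proof}

\emph{From now on we fix a tree for which the conclusions of Lemma~\ref{lem:count} hold.} Thus $W$, $Z_n$ and $K_n(\tau)$ are numbers, and $\EE_\T$ denotes expectation over the displacements. Let $\Lip$ be the class of bounded Lipschitz functions $f:\R\to[0,\infty)$ that vanish on $[-\delta,\delta]$ for some $\delta>0$. Put
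\[
\tilde N_n=\sum_{|u|=n}\sum_{\mathbf e\in I_u}\delta_{X_{\mathbf e}/c_n}.
\]

\subsection{One Large Jump}

\begin{lemma}\label{lem:jump}
For $f\in\Lip$, we have $\EE_\T|N_n(f)-\tilde N_n(f)|\to0$.
\end{lemma}

\begin{proof}
Let $\gamma=\min(1,\alpha/2)$ and $\beta=\alpha-\gamma/2$, so that $\beta,\gamma\in(0,\alpha)$ and $\beta+\gamma>\alpha$. Since $f$ is bounded and Lipschitz, there is an $L$ with $|f(x+y)-f(x)|\le L|y|^\gamma$ for all $x,y$. In particular $f(y)\le L|y|^\gamma$. We claim that for all real $x_1,\dots,x_n$,
\begin{equation}\label{eq:ineq}
\Big|f\Big(\sum_kx_k\Big)-\sum_kf(x_k)\Big|
\le2L\,(n/\delta)^\beta\sum_{(j,k):\,j\ne k}|x_j|^\beta|x_k|^\gamma .
\end{equation}
Indeed, let $x_j$ have the largest modulus. If $n|x_j|\le\delta$, the left side is zero. Otherwise $(n|x_j|/\delta)^\beta>1$, and the left side is at most
\[
\Big|f\Big(\sum_kx_k\Big)-f(x_j)\Big|+\sum_{k:\,k\ne j}f(x_k)\le2L\sum_{k:\,k\ne j}|x_k|^\gamma .
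\]
This proves \eqref{eq:ineq}.

The $n$ edges of a path $I_u$ have different parents, so their displacements are independent copies of $X_1$. Applying \eqref{eq:ineq} along each of the $Z_n$ paths gives
\[
\EE_\T|N_n(f)-\tilde N_n(f)|
\le2L\delta^{-\beta}\,\EE|X_1|^\beta\,\EE|X_1|^\gamma\;n^{2+\beta}\,Z_n\,c_n^{-(\beta+\gamma)} .
\]
This tends to zero by \eqref{eq:facts}, because $Z_n=O(\mu^n)$ and $\beta+\gamma>\alpha$.
\end{proof}

\subsection{The Laplace Functional of $\tilde N_n$}

\begin{lemma}\label{lem:product}
For $f\in\Lip$, we have $\EE_\T\,e^{-\tilde N_n(f)}\to e^{-W\Lambda(f)}$.
\end{lemma}

\begin{proof}
A displacement occurs in $\tilde N_n$ once for each vertex of generation $n$ that lies below its edge. So the edges from a vertex of type $\tau$ to its children contribute a copy of $\sum_{k\le v}t_kf(X_k/c_n)$ to $\tilde N_n(f)$. The contributions of different vertices are independent. Therefore
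\begin{equation}\label{eq:product}
\EE_\T\,e^{-\tilde N_n(f)}=\prod_\tau\big(1-\phi_n(\tau)\big)^{K_n(\tau)},
\qquad
\phi_n(\tau)=\EE\Big(1-e^{-\sum_{k\le v}t_kf(X_k/c_n)}\Big).
\end{equation}
The integrand defining $\phi(\tau)$ in \eqref{eq:Lambda} is bounded and continuous on $\R^\N$, and it vanishes on the neighbourhood $\{\max_{k\le v}|x_k|\le\delta\}$ of zero. Hence \eqref{eq:facts} gives
\[
\mu^n\phi_n(\tau)\to\phi(\tau),
\qquad
\mu^n\phi_n(\tau)\le v\,\mu^n\PP(|X_1|>\delta c_n)\le Cv,
\]
where $C$ does not depend on $n$ or $\tau$. Together with \eqref{eq:count}, this shows that
\[
d_n(\tau):=\Big|\big(1-\phi_n(\tau)\big)^{K_n(\tau)}-e^{-W\pi(\tau)\phi(\tau)}\Big|\longrightarrow0
\]
for each $\tau$. Comparing both terms with $1$, we also get
\[
d_n(\tau)\le K_n(\tau)\phi_n(\tau)+W\pi(\tau)\phi(\tau)\le Cv\big(\mu^{-n}K_n(\tau)+W\pi(\tau)\big)=:g_n(\tau).
\]
By \eqref{eq:count}, $g_n(\tau)\to g(\tau):=2CWv\pi(\tau)$ and $\sum_\tau g_n(\tau)\to\sum_\tau g(\tau)<\infty$. Fatou's lemma applied to $g_n-d_n\ge0$ now yields $\sum_\tau d_n(\tau)\to0$. All factors lie in $[0,1]$, so the product in \eqref{eq:product} differs from $\prod_\tau e^{-W\pi(\tau)\phi(\tau)}=e^{-W\Lambda(f)}$ by at most $\sum_\tau d_n(\tau)$.
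\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Lemmas~\ref{lem:jump} and~\ref{lem:product} show that, for $f\in\Lip$,
\begin{equation}\label{eq:final}
\EE_\T\,e^{-N_n(f)}\to e^{-W\Lambda(f)} .
\end{equation}
Let $f\in C_c^+(\Rz)$ vanish on $[-2\delta,2\delta]$. It is bounded and uniformly continuous on $\R$, so for each $\varepsilon>0$ there is a Lipschitz function $\psi_\varepsilon$ with $|f-\psi_\varepsilon|\le\varepsilon$. Fix a Lipschitz cutoff $\chi$ with values in $[0,1]$ that equals $0$ on $[-\delta,\delta]$ and $1$ outside $[-2\delta,2\delta]$. The functions $f_\varepsilon^\pm=\chi\max(\psi_\varepsilon\pm\varepsilon,0)$ belong to $\Lip$ and satisfy $f_\varepsilon^-\le f\le f_\varepsilon^+$. Since $\Gamma(R>\delta)<\infty$, dominated convergence gives $\Lambda(f_\varepsilon^\pm)\to\Lambda(f)$ as $\varepsilon\to0$. By monotonicity, \eqref{eq:final} holds for $f$ as well.

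By Lemma~\ref{lem:limit}, the right side of \eqref{eq:final} is the Laplace functional of $N_*$ given $\T$. This proves the conditional statement. Survival is determined by $\T$, so integrating \eqref{eq:final} under $\PP^*$ gives $\EE^*e^{-N_n(f)}\to\EE^*e^{-N_*(f)}$ for every $f\in C_c^+(\Rz)$. \qed

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:conseq}

\subsection{The Rightmost Particle}

\begin{cor}[{cf.\ \cite[Corollary 2.7]{BHR2}}]
Under Assumptions~\ref{ass}, for every $x>0$,
\[
\PP^*\Big(\max_{|u|=n}S_u\le c_nx\Big)\to\EE^*e^{-\kappa Wx^{-\alpha}},
\qquad
\kappa=\sum_\tau\pi(\tau)\,\lambda\big(x_k>1\text{ for some $k\le v$ with }t_k>0\big).
\]
\end{cor}

\begin{proof}
By \eqref{eq:hom}, the marginals of $\lambda$ have no atom at $x$, so $N_*(\{x\})=0$ almost surely. Hence $\PP^*(N_n(x,\infty]=0)\to\PP^*(N_*(x,\infty]=0)$. Now apply Lemma~\ref{lem:limit}, noting that $\Gamma(\nu:\nu(x,\infty]>0)=\kappa x^{-\alpha}$.
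\end{proof}

\begin{remark}
The constant $\kappa$ is positive exactly when $p:=\lambda(x_1>1)$ is. For independent displacements, $\lambda$ is carried by the coordinate axes. Then $\kappa=p\sum_{i\ge0}\mu^{-i}\PP(Z_i>0)$, in agreement with \cite{Dur,BHR1}.
\end{remark}

\subsection{Dropping the Kesten--Stigum Condition}
The $L\log L$ condition was used only to ensure that $W>0$ on survival. Assume merely that $1<\mu<\infty$. The Seneta--Heyde theorem \cite{Hey}, \cite[Section~I.10]{AN} provides constants $h_n$ with $h_{n+1}/h_n\to\mu$ such that $Z_n/h_n$ converges almost surely to a finite limit $W'$, which is positive on survival.

\begin{cor}
If Assumptions~\ref{ass}(1) hold and $1<\mu<\infty$, then Theorem~\ref{thm:main} holds with $c_n=b_{[h_n]}$ and with $W'$ in place of $W$.
\end{cor}

\begin{proof}
Use the norming $h_n$ instead of $\mu^n$ in \eqref{eq:facts} and in Section~\ref{sec:limit}. Since $h_n^{1/n}\to\mu$, the relations \eqref{eq:facts} remain true, and $Z_n=O(h_n)$ suffices for Lemma~\ref{lem:jump}. In Lemma~\ref{lem:count}, we have $\sum_n\mu^n/h_n^2<\infty$ and $Z_{n-1-i}/h_n\to\mu^{-i-1}W'$. The Stolz--Ces\`aro theorem gives $(Z_1+\dots+Z_n)/h_n\to W'\mu/(\mu-1)$. The remaining steps are unchanged.
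\end{proof}

\appendix
\section{List of Notations}

\begin{center}
\begin{tabular}{ll}
$\M$, $\M_0$ & Radon point measures on $\Rz$, and the non-null ones\\
$\Sc_b$, $R$ & scaling of a point measure by $b$, and its radius\\
$\tau=(i,v,\mathbf t)$, $\pi(\tau)$ & a type and its weight \eqref{eq:pi}\\
$K_n(\tau)$ & number of vertices of type $\tau$ at time $n$\\
$\Gamma$, $\Lambda$ & intensity of clusters and its Laplace exponent \eqref{eq:Lambda}\\
$\Q[G]$ & Poisson sum of clusters with intensity $G$, see \eqref{eq:poisson}\\
$\EE_\T$ & expectation with the tree held fixed
\end{tabular}
\end{center}

\end{document}
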